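# A short proof of the regularity estimates in Stein's method for the Wishart distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailly, Gaunt, Ouimet, Richards and von Sachs recently solved the Stein equation for the $d\times d$ Wishart distribution with shape parameter $\alpha>3d-3$, and bounded the derivatives of its solution. We give a short proof of both results, with the same test functions and constants, for every $\alpha>d-1$. The underlying derivative formula is immediate for exponential test functions, and one integration by parts against a bump function extends it to the general case. No formula or estimate for the noncentral Wishart density is used. As an application, we show that if $\alpha>d-1+m$, then $m$ derivatives of the test function, rather than $md$, control $m$ derivatives of the solution.

## 1. Introduction

Stein's method (Stein, 1972) compares a probability law with a target by solving an equation attached to the target and estimating the derivatives of the solution. In the generator approach of Barbour (1990) and Götze (1991), the solution is the time integral of a Markov semigroup, and the task is to differentiate this semigroup in its starting point. This was done for the gamma distribution by Luk (1994), for the matrix normal distribution by Gaunt et al. (2026), and for the Wishart distribution by Bailly et al. (2026). The last case is the subject of this paper.

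### 1.1. Review of earlier work

Luk's bounds come from a transfer formula: differentiating the gamma semigroup amounts to differentiating the test function and raising the shape parameter. In the Wishart version of Bailly et al. (2026, Lemma 5.3), the derivative of the test function is replaced by an operator of order $d$ built from an adjugate matrix. Their proof integrates by parts against the noncentral Wishart density. This requires zonal polynomial bounds for a Bessel function of matrix argument, Cauchy estimates for its derivatives, and cutoffs at the boundary of the cone and at infinity. The boundary terms are the source of the condition $\alpha>3d-3$, whose removal is posed as an open problem in their Remark 3.3.

The algebraic identity behind the formula appears earlier in Ahdida and Alfonsi (2013, Lemma 26 and the proof of Proposition 14). They combine it with Fourier inversion and a cutoff to prove that the Wishart semigroup preserves smoothness, for infinitely differentiable test functions on the whole space of symmetric matrices. Kohatsu-Higa and Tamura (2025) use Fourier inversion for the scalar formula. Passing from exponentials to other test functions is also a familiar device for affine processes; see the density theorem of Cuchiero et al. (2011, Theorem B.3).

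### 1.2. Summary of our contributions

We keep the algebraic identity, which is due to the authors above, and replace the analysis around it by Lemma 5.1. This lemma says that a linear identity between integrals of derivatives of a test function holds in general as soon as it holds for exponentials. To prove it, we translate the test function by a positive definite matrix and integrate by parts *in the translation variable*, against a bump function supported inside the cone. No boundary term can arise, and the measures need no regularity. Transform inversion, truncation and approximation of the test function are not needed either.

The transfer formula then takes a few lines, and the main theorems of Bailly et al. (2026, Theorems 3.5 and 3.6) follow by the usual semigroup argument. We obtain them for all $\alpha>d-1$, which settles the open problem for the Stein solution and its estimates. No result of that paper is used in our proofs.

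### 1.3. Outline of the paper

Section 2 fixes notation and recalls two classical facts. The main results are stated in Section 3 and an application in Section 4. Section 5 contains the two lemmas. The main results are proved in Section 6 and the application in Section 7.

## 2. Definitions and notation

Let $\mathcal S^d\supset\mathcal S^d_+\supset\mathcal S^d_{++}$ be the real symmetric, nonnegative definite and positive definite $d\times d$ matrices. We write $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$, $\|A\|_F$ for the associated norm, $\|A\|_2$ for the spectral norm and $|A|$ for the determinant. The symmetric gradient $\nabla$ has entries $\nabla_{ij}=\frac12(1+\delta_{ij})\,\partial/\partial X_{ij}$, so that $Dg(X)[U]=\langle U,\nabla\rangle g(X)$ for $U\in\mathcal S^d$.

The space $C_b^k$ consists of the real functions on $\mathcal S^d_{++}$ whose derivatives of orders $0,\dots,k$ are continuous and bounded. Set $\mathcal M_0(g)=\|g\|_\infty$ and
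$$
\mathcal M_k(g)=\sup_{\|U_1\|_F=\dots=\|U_k\|_F=1}\big\|D^kg(\cdot)[U_1,\dots,U_k]\big\|_\infty .
$$
By convexity of the cone, each $h\in C_b^1$ is Lipschitz. We denote its Lipschitz constant by $[h]_1$ and extend $h$ to $\mathcal S^d_+$ by continuity.

For $T\in\mathcal S^d_+$ and $S\in\mathcal S^d_{++}$, define
$$
\phi_T(X)=e^{-\langle T,X\rangle},\qquad \Psi_S(T)=T(I_d+2ST)^{-1},\qquad \mathcal D_S=\nabla\,\mathrm{adj}(I_d-2S\nabla).
$$
Then $\phi_T\in C_b^k$ for every $k$. The entries of $\mathcal D_S$ are constant-coefficient differential operators of order at most $d$. Since $\nabla\phi_T=-T\phi_T$ and $\mathrm{adj}(A)=|A|A^{-1}$,
$$
\mathcal D_S\,\phi_T=-|I_d+2ST|\;\Psi_S(T)\,\phi_T. \tag{2.1}
$$
The matrix $\Psi_S(T)=(I_d+2TS)^{-1}T$ is symmetric. Thus the polynomial symbol of $\mathcal D_S$ is symmetric on an open set, and so $\mathcal D_S$ is a symmetric matrix of operators.

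We use the following two classical facts; see Bru (1991), Ahdida and Alfonsi (2013, Theorem 1 and Propositions 3 and 4) and Mayerhofer (2013, Section 2).

**(F1) The noncentral Wishart law.** For $\beta>d-1$, $S\in\mathcal S^d_{++}$ and $\Omega\in\mathcal S^d_+$, there is a probability measure $\mu^\beta_{S,\Omega}$ on $\mathcal S^d_{++}$, with finite mean, such that the operator $\mathcal Q^\beta_Sg(\Omega)=\int g\,\mathrm d\mu^\beta_{S,\Omega}$ satisfies
$$
\mathcal Q^\beta_S\phi_T(\Omega)=|I_d+2ST|^{-\beta/2}\,e^{-\langle\Omega,\Psi_S(T)\rangle},\qquad T\in\mathcal S^d_+. \tag{2.2}
$$
The central Wishart law is $\mathcal W_d(\beta,S)=\mu^\beta_{S,0}$.

**(F2) The Wishart process.** Let $\alpha>d-1$ and $\Sigma\in\mathcal S^d_{++}$, and let $\mathfrak B$ be a $d\times d$ matrix Brownian motion. The equation
$$
\mathrm d\mathfrak W_t=2(\alpha\Sigma-\mathfrak W_t)\,\mathrm dt+\sqrt2\,\big(\mathfrak W_t^{1/2}\,\mathrm d\mathfrak B_t\,\Sigma^{1/2}+\Sigma^{1/2}\,\mathrm d\mathfrak B_t^\top\,\mathfrak W_t^{1/2}\big)
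$$
has a unique weak solution in $\mathcal S^d_+$ from every starting point. It is a continuous Markov process whose generator acts on $C^2$ functions by
$$
\mathcal Af(W)=2\,\mathrm{tr}\{(\alpha\Sigma-W)\nabla f(W)\}+4\,\mathrm{tr}\{W\nabla\Sigma\nabla f(W)\}. \tag{2.3}
$$
Its semigroup is given, for $t>0$, by
$$
\mathcal P_th(W)=\mathcal Q^\alpha_{\Sigma_t}h(e^{-2t}W),\qquad \Sigma_t=(1-e^{-2t})\Sigma. \tag{2.4}
$$

## 3. Main results

Fix $\alpha>d-1$ and $\Sigma\in\mathcal S^d_{++}$. Let $\mathfrak W_\infty\sim\mathcal W_d(\alpha,\Sigma)$ and $\mathfrak V\sim\mathcal W_d(\alpha,I_d)$. For a test function $h$, put
$$
\bar h=h-\mathsf E[h(\mathfrak W_\infty)],\qquad h_t(X)=h(\Sigma_t^{1/2}X\Sigma_t^{1/2}),
$$
and
$$
f_h(W)=-\int_0^\infty\mathcal P_t\bar h(W)\,\mathrm dt. \tag{3.1}
$$

**Theorem 3.1 (Solution of the Stein equation).** *Let $h\in C_b^d$. Then*
$$
M=\sup_{t\ge1}\ \sup_{U\in\mathcal S^d,\ \|U\|_F=1}\big\|\langle U,\mathcal D_{I_d}\rangle h_t\big\|_\infty
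$$
*is finite. For every $W\in\mathcal S^d_{++}$, the integral (3.1) converges absolutely,*
$$
|f_h(W)|\le 2\|h\|_\infty+\frac12\left\{\frac{M}{1-e^{-2}}\,\|\Sigma^{-1/2}W\Sigma^{-1/2}\|_F+[h]_1\|\Sigma\|_2\,\mathsf E\|\mathfrak V\|_F\right\}, \tag{3.2}
$$
*and*
$$
\mathcal Af_h(W)=h(W)-\mathsf E[h(\mathfrak W_\infty)]. \tag{3.3}
$$

**Remark 3.1.** Bailly et al. (2026) verify (3.3) with $\mathcal Af_h$ understood as the pointwise limit of $(\mathcal P_sf_h-f_h)/s$ as $s\downarrow0$. We do the same, and we also obtain the martingale (extended generator) formulation. A supplementary step, not used elsewhere, shows that $f_h$ is $C^2$ and satisfies (3.3) classically, with $\mathcal A$ given by (2.3).

**Theorem 3.2 (Regularity of the solution).** *Let $m\ge1$ and $h\in C_b^{md}$. Then $f_h\in C^m(\mathcal S^d_{++})$, and for all $U_1,\dots,U_m\in\mathcal S^d$,*
$$
\big\|D^mf_h(\cdot)[U_1,\dots,U_m]\big\|_\infty\le\frac1{2m}\,\sup_{t>0}\Big\|\Big(\prod_{\ell=1}^m\langle U_\ell,\mathcal D_{\Sigma_t}\rangle\Big)h\Big\|_\infty<\infty. \tag{3.4}
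$$
*In particular, the following hold.*

*(i) For all index pairs $(i_1,j_1),\dots,(i_m,j_m)$,*
$$
\Big\|\Big(\prod_{\ell=1}^m\nabla_{i_\ell j_\ell}\Big)f_h\Big\|_\infty\le\frac1{2m}\,\sup_{t>0}\Big\|\Big(\prod_{\ell=1}^m(\mathcal D_{\Sigma_t})_{i_\ell j_\ell}\Big)h\Big\|_\infty .
$$

*(ii) We have $\mathcal M_m(f_h)\le\frac1{2m}\,\mathcal M_m^{\mathcal D,\Sigma}(h)$, where*
$$
\mathcal M_m^{\mathcal D,\Sigma}(h)=\sup_{t>0}\ \sup_{\|U_1\|_F=\dots=\|U_m\|_F=1}\Big\|\Big(\prod_{\ell=1}^m\langle U_\ell,\mathcal D_{\Sigma_t}\rangle\Big)h\Big\|_\infty .
$$

## 4. Application: estimates without loss of derivatives

Bailly et al. (2026, Section 1.2) ask whether fewer than $md$ derivatives of $h$ can suffice. Applying Lemma 5.1 to a second identity shows that $m$ are enough under a stronger condition on $\alpha$. This result plays no part in the proofs of Theorems 3.1 and 3.2.

**Proposition 4.1.** *Let $m\ge1$, $\alpha>d-1+m$ and $h\in C_b^m$. Then $f_h$ is well defined, solves (3.3), belongs to $C^m(\mathcal S^d_{++})$, and satisfies*
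$$
\mathcal M_m(f_h)\le\frac{\kappa^m}{2m}\,\mathcal M_m(h),\qquad \kappa=\big\{\mathrm{tr}(\Sigma)\,\|\Sigma^{-1}\|_2\big\}^{1/2}.
$$

When $d=1$, we have $\kappa=1$, and this is the bound of Luk (1994) in the normalization (2.3).

## 5. Preliminary lemmas

The first lemma reduces identities on $C_b^k$ to identities for exponentials. The second applies it to the noncentral Wishart law.

**Lemma 5.1 (Exponentials suffice).** *Let $\nu_1,\dots,\nu_r$ be finite signed Borel measures on $\mathcal S^d_{++}$, and let $L_1,\dots,L_r$ be constant-coefficient differential operators of order at most $k$. If*
$$
\sum_{j=1}^r\int L_jg\,\mathrm d\nu_j=0
$$
*for $g=\phi_T$ and all $T\in\mathcal S^d_+$, then the same holds for all $g\in C_b^k$.*

*Proof.* For $g\in C_b^k$, set
$$
F_g(Y)=\sum_j\int(L_jg)(X+Y)\,\nu_j(\mathrm dX),\qquad Y\in\mathcal S^d_+ .
$$
Here $X+Y\in\mathcal S^d_{++}$, and $F_g$ is continuous on $\mathcal S^d_+$ by bounded convergence. We must show that $F_g(0)=0$. Since $\phi_T(X+Y)=\phi_T(X)\phi_T(Y)$, the hypothesis gives $F_{\phi_T}\equiv0$.

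Let $\rho$ be smooth with compact support in $\mathcal S^d_{++}$, and let $L_j^*$ be the formal adjoint of $L_j$. By Fubini's theorem and integration by parts in $Y$,
$$
\int F_g(Y)\rho(Y)\,\mathrm dY=\sum_j\iint g(X+Y)\,(L_j^*\rho)(Y)\,\mathrm dY\,\nu_j(\mathrm dX)=\int g\,\mathrm d\eta ,
$$
where $\eta=\sum_j\nu_j*(L_j^*\rho\,\mathrm dY)$ is a finite signed measure on $\mathcal S^d_{++}$ that does not depend on $g$.

Taking $g=\phi_T$ shows that the Laplace transform of $\eta$ vanishes, so $\eta=0$. Hence $\int F_g\,\rho\,\mathrm dY=0$ for all $g$ and $\rho$. Thus $F_g=0$ on $\mathcal S^d_{++}$, and $F_g(0)=0$ by continuity. ∎

**Lemma 5.2 (Transfer formula).** *Let $\beta>d-1$ and $S\in\mathcal S^d_{++}$. If $g\in C_b^d$ and $\Omega,\Omega+U\in\mathcal S^d_+$, then*
$$
\mathcal Q^\beta_Sg(\Omega+U)-\mathcal Q^\beta_Sg(\Omega)=\int_0^1\mathcal Q^{\beta+2}_S\big(\langle U,\mathcal D_S\rangle g\big)(\Omega+sU)\,\mathrm ds. \tag{5.1}
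$$
*If $g\in C_b^{kd}$, then $\mathcal Q^\beta_Sg\in C^k(\mathcal S^d_{++})$ and*
$$
D^k(\mathcal Q^\beta_Sg)(\Omega)[U_1,\dots,U_k]=\mathcal Q^{\beta+2k}_S\Big(\prod_{\ell=1}^k\langle U_\ell,\mathcal D_S\rangle\,g\Big)(\Omega). \tag{5.2}
$$

*Proof.* The transform (2.2) is continuous in $\Omega$, and all the laws are carried by $\mathcal S^d_{++}$. By the continuity theorem for Laplace transforms, $\mathcal Q^\beta_S$ therefore maps $C_b^0$ into continuous functions on $\mathcal S^d_+$.

By (2.2) and (2.1),
$$
\frac{\mathrm d}{\mathrm ds}\,\mathcal Q^\beta_S\phi_T(\Omega+sU)=-\langle U,\Psi_S(T)\rangle\,\mathcal Q^\beta_S\phi_T(\Omega+sU)=\mathcal Q^{\beta+2}_S\big(\langle U,\mathcal D_S\rangle\phi_T\big)(\Omega+sU). \tag{5.3}
$$
Integrating over $s\in[0,1]$ proves (5.1) for $g=\phi_T$. Lemma 5.1 extends it to $C_b^d$, on taking
$$
L_1=\mathrm{id},\quad \nu_1=\mu^\beta_{S,\Omega+U}-\mu^\beta_{S,\Omega},\qquad L_2=-\langle U,\mathcal D_S\rangle,\quad \nu_2=\int_0^1\mu^{\beta+2}_{S,\Omega+sU}\,\mathrm ds .
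$$

For $\Omega\in\mathcal S^d_{++}$, replace $U$ by $\varepsilon U$ in (5.1), divide by $\varepsilon$ and let $\varepsilon\to0$. The continuity noted above gives (5.2) for $k=1$, with a derivative that is continuous in $\Omega$. Since $\langle U,\mathcal D_S\rangle$ maps $C_b^{kd}$ into $C_b^{(k-1)d}$, the general case follows by induction. ∎

## 6. Proofs of the main results

### 6.1. Proof of Theorem 3.1

**Step 1: Convergence and the bound (3.2).** Since $\|\Sigma_t\|_2\le\|\Sigma\|_2$, the chain rule bounds the derivatives of $h_t$ of order at most $d$ uniformly in $t$. Hence $M<\infty$.

For $R=S^{1/2}$, we have
$$
\phi_T(RXR)=\phi_{RTR}(X),\qquad |I_d+2RTR|=|I_d+2ST|,\qquad \Psi_{I_d}(RTR)=R\,\Psi_S(T)\,R .
$$
By (2.2), the map $X\mapsto RXR$ therefore sends $\mu^\alpha_{I_d,\,R^{-1}\Omega R^{-1}}$ to $\mu^\alpha_{S,\Omega}$. So (2.4) can be written as
$$
\mathcal P_th(W)=\mathcal Q^\alpha_{I_d}h_t\Big(\frac{e^{-2t}}{1-e^{-2t}}\,\Sigma^{-1/2}W\Sigma^{-1/2}\Big),\qquad W\in\mathcal S^d_+ .
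$$
For $t\ge1$, formula (5.1) with $\Omega=0$ gives
$$
|\mathcal P_th(W)-\mathcal P_th(0)|\le\frac{e^{-2t}M}{1-e^{-2}}\,\|\Sigma^{-1/2}W\Sigma^{-1/2}\|_F. \tag{6.1}
$$
The same scaling shows that $\mathfrak W_\infty$ has the law of $\Sigma^{1/2}\mathfrak V\Sigma^{1/2}$ and that $\mathcal P_th(0)=\mathsf E[h((1-e^{-2t})\mathfrak W_\infty)]$. Therefore
$$
|\mathcal P_th(0)-\mathsf E[h(\mathfrak W_\infty)]|\le e^{-2t}\,[h]_1\|\Sigma\|_2\,\mathsf E\|\mathfrak V\|_F .
$$

Let $K(W)$ denote the expression in braces in (3.2). We have shown that $|\mathcal P_t\bar h(W)|\le e^{-2t}K(W)$ for $t\ge1$, while $|\mathcal P_t\bar h(W)|\le2\|h\|_\infty$ for all $t$. Integration in $t$ proves absolute convergence and (3.2). By dominated convergence, $f_h$ is continuous on $\mathcal S^d_+$.

**Step 2: The Stein equation.** The function $K$ grows linearly, so $\mathcal P_sK(W)<\infty$ by (F1). Fubini's theorem and the semigroup property give $\mathcal P_sf_h=-\int_s^\infty\mathcal P_t\bar h\,\mathrm dt$, that is,
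$$
\mathcal P_sf_h(W)-f_h(W)=\int_0^s\mathcal P_t\bar h(W)\,\mathrm dt. \tag{6.2}
$$
Path continuity gives $\mathcal P_t\bar h(W)\to\bar h(W)$ as $t\downarrow0$. Dividing (6.2) by $s$ and letting $s\downarrow0$ proves (3.3). By the Markov property, (6.2) also shows that $f_h(\mathfrak W_t)-\int_0^t\bar h(\mathfrak W_s)\,\mathrm ds$ is a martingale.

**Step 3 (supplementary): The solution is classical.** Let $B$ be an open ball with $\overline B\subset\mathcal S^d_{++}$. The operator (2.3) has polynomial coefficients and no term of order zero. It is uniformly elliptic on $B$, because $\mathrm{tr}(WU\Sigma U)\ge\lambda_{\min}(W)\lambda_{\min}(\Sigma)\|U\|_F^2$ for $U\in\mathcal S^d$.

For such an operator, the Dirichlet problem on a ball with Lipschitz right-hand side and continuous boundary data has a solution in $C^2(B)\cap C(\overline B)$ (Gilbarg and Trudinger, 2001, Theorem 6.13). Let $u$ solve $\mathcal Au=\bar h$ in $B$ with $u=f_h$ on $\partial B$.

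Start the process at $W\in B$, and let $\tau$ be its exit time from $B$. Ellipticity gives $\mathsf E\tau<\infty$, and Itô's formula gives
$$
u(W)=\mathsf E\Big[f_h(\mathfrak W_\tau)-\int_0^\tau\bar h(\mathfrak W_s)\,\mathrm ds\Big];
$$
see Karatzas and Shreve (1991, Section 5.7). By optional stopping of the continuous martingale in Step 2, the right-hand side also equals $f_h(W)$. Hence $f_h=u$ on $B$. ∎

### 6.2. Proof of Theorem 3.2

By (2.4) and (5.2), for $1\le k\le m$ and $t>0$,
$$
D^k(\mathcal P_t\bar h)(W)[U_1,\dots,U_k]=e^{-2kt}\,\mathcal Q^{\alpha+2k}_{\Sigma_t}\Big(\prod_{\ell=1}^k\langle U_\ell,\mathcal D_{\Sigma_t}\rangle\,h\Big)(e^{-2t}W). \tag{6.3}
$$
The coefficients of $\mathcal D_{\Sigma_t}$ are bounded in $t$, and $h\in C_b^{md}$. So the supremum in (3.4) is finite, and (6.3) is $O(e^{-2kt})$ uniformly in $W$. We may therefore differentiate (3.1) $m$ times under the integral sign, and $f_h\in C^m(\mathcal S^d_{++})$.

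Since $\mathcal Q^{\alpha+2m}_{\Sigma_t}$ averages against a probability measure and $\int_0^\infty e^{-2mt}\,\mathrm dt=1/(2m)$, we obtain (3.4).

For (i), take $U_\ell=\frac12(E_{i_\ell j_\ell}+E_{j_\ell i_\ell})$, where $E_{ij}$ are the matrix units, and use the symmetry of $\nabla$ and $\mathcal D_{\Sigma_t}$. For (ii), take the supremum over unit directions. ∎

## 7. Proof of the application result

*Proof of Proposition 4.1.* Fix $t>0$, put $S=\Sigma_t$, and let $z\sim\mathcal N_d(0,S)$. For $U\in\mathcal S^d$ and $g\in C_b^1$, define
$$
G_Ug(X)=\mathsf E\big[(US^{-1}z)^\top\,\nabla g(X+zz^\top)\,z\big].
$$
By the Cauchy–Schwarz inequality,
$$
\mathsf E\big[\|z\|\,\|US^{-1}z\|\big]\le\{\mathrm{tr}(S)\,\mathrm{tr}(US^{-1}U)\}^{1/2}\le\kappa\|U\|_F .
$$
Hence $G_U$ maps $C_b^k$ into $C_b^{k-1}$, with $\mathcal M_{k-1}(G_Ug)\le\kappa\|U\|_F\,\mathcal M_k(g)$.

The Gaussian integral $\mathsf E[zz^\top e^{-z^\top Tz}]=|I_d+2ST|^{-1/2}(I_d+2ST)^{-1}S$ gives
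$$
G_U\phi_T=-|I_d+2ST|^{-1/2}\,\langle U,\Psi_S(T)\rangle\,\phi_T .
$$
Thus, for $\beta>d$, identity (5.3) remains true with $\mathcal Q^{\beta-1}_SG_U$ in place of $\mathcal Q^{\beta+2}_S\langle U,\mathcal D_S\rangle$. After this replacement, the right-hand side of (5.1) has the form $\sum_{i,j}\int\nabla_{ij}g\,\mathrm d\nu_{ij}$, with finite signed measures $\nu_{ij}$ on $\mathcal S^d_{++}$. Lemma 5.1 extends the modified (5.1) to all $g\in C_b^1$.

Since $\alpha-m>d-1$, we can differentiate and iterate $m$ times as in Lemma 5.2. For $1\le k\le m$, this gives
$$
D^k(\mathcal P_th)(W)[U_1,\dots,U_k]=e^{-2kt}\,\mathcal Q^{\alpha-k}_{S}(G_{U_k}\cdots G_{U_1}h)(e^{-2t}W),
$$
and therefore $\mathcal M_k(\mathcal P_th)\le\kappa^ke^{-2kt}\mathcal M_k(h)$.

The case $k=1$ yields $|\mathcal P_th(W)-\mathcal P_th(0)|\le\kappa e^{-2t}\mathcal M_1(h)\|W\|_F$, which takes the place of (6.1). The rest of Section 6.1 uses only that $h$ is bounded and Lipschitz, so $f_h$ is well defined and solves (3.3). Differentiating (3.1) under the integral sign, as in Section 6.2, gives the stated bound. ∎

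## References

Ahdida, A. and Alfonsi, A. (2013). Exact and high-order discretization schemes for Wishart processes and their affine extensions. *Ann. Appl. Probab.* 23, 1025–1073.

Bailly, G., Gaunt, R. E., Ouimet, F., Richards, D. and von Sachs, R. (2026). Stein's method for the Wishart distribution. arXiv:2606.04859.

Barbour, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Related Fields* 84, 297–322.

Bru, M.-F. (1991). Wishart processes. *J. Theoret. Probab.* 4, 725–751.

Cuchiero, C., Filipović, D., Mayerhofer, E. and Teichmann, J. (2011). Affine processes on positive semidefinite matrices. *Ann. Appl. Probab.* 21, 397–463.

Gaunt, R. E., Ouimet, F. and Richards, D. (2026). Stein's method for the matrix normal distribution. arXiv:2601.11422.

Gilbarg, D. and Trudinger, N. S. (2001). *Elliptic Partial Differential Equations of Second Order*. Springer, Berlin.

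Götze, F. (1991). On the rate of convergence in the multivariate CLT. *Ann. Probab.* 19, 724–739.

Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

Kohatsu-Higa, A. and Tamura, Y. (2025). Representation and integration by parts formulas for affine processes. arXiv:2510.01839.

Luk, H. M. (1994). *Stein's Method for the Gamma Distribution and Related Statistical Applications*. PhD thesis, University of Southern California.

Mayerhofer, E. (2013). On the existence of non-central Wishart distributions. *J. Multivariate Anal.* 114, 448–456.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. II, 583–602.
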